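\documentclass[a4paper,12pt,amsmath,amssymb]{revtex4}

\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{De Sitter points determine the static universes and the instantons
of viable $f(R)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Modified $f(R)$ gravities with several de Sitter points are studied without
assuming constant curvature or any spatial symmetry. It is proved that a static
vacuum region bounded by horizons, or a compact Euclidean solution of any
topology, is an Einstein space whenever $f'>0$ on it and $f''>0$ at one of its
points. The scalaron potential may have any number of maxima and minima. Stable
$f(R)$ theories therefore have neither static hair inside the cosmological
horizon nor Coleman--De Luccia instantons. The result extends to slow rotation,
and an exact solution shows that it fails for $f''<0$. The number and stability
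of the de Sitter points are then found analytically in three well known families
of models, for all exponents. In none of them can a flat universe with $f'>0$
evolve from one de Sitter point to another of lower curvature. The saddle point
of least action is identified. The same method shows that a nonnegative quartic
double well has no nontrivial instanton if $|V''|\le4H^2$ at the top of its
barrier.
\end{abstract}

\maketitle

\section{Introduction}

A modified gravity of the $f(R)$ type (for a review, see \cite{SF}) may have
more than one de Sitter (dS) solution. Cognola, Elizalde, Odintsov, Tretyakov
and Zerbini \cite{CEOTZ} examined this phenomenon in the viable models of
Refs.~\cite{HS,NO,tanh}. Working exponent by exponent, and partly numerically,
they found that dS points tend to come in stable--unstable pairs. They proposed
such points as the initial and final states of the universe, attached a family
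of Schwarzschild--de Sitter (SdS) solutions to each of them, and compared the
free energies.

All these solutions have constant curvature by assumption. A theory with
several dS points has a scalaron potential with barriers, and one would expect
it to have further solutions which cross them, namely hairy black holes and
Coleman--De Luccia (CDL) bubbles \cite{CDL}. The standard no-hair theorems with
a cosmological horizon require a convex potential \cite{CJ,TMN,BL}, and for a
double well hair does occur \cite{TMN}. In $f(R)$ gravity, the analysis of
Ref.~\cite{CJS} concerns spherical, asymptotically flat black holes and leaves
the dS case open, while Ref.~\cite{SK} treats the spherical solutions of $R^2$
gravity. On the Euclidean side, following Ref.~\cite{JS}, Balek and Demetrian
\cite{BD} proved that no $O(4)$-symmetric CDL instanton exists if $V''+4V/3>0$
throughout the barrier (in units $8\pi G=1$). The $f(R)$ bubbles of
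Ref.~\cite{SaFi} are supported by an additional matter field.

We start from the action $(16\pi G)^{-1}\int d^4x\sqrt{-g}\,f(R)$, with $f$
smooth, and set $\chi=f'(R)$ and $E_{\mu\nu}=R_{\mu\nu}-\frac14Rg_{\mu\nu}$.
Denoting traceless parts by a circle, the vacuum equations read
\be
\chi E_{\mu\nu}=(\nabla_\mu\nabla_\nu\chi)^\circ\,,\qquad
3\Box\chi=K(R)\equiv2f(R)-Rf'(R)\,.
\label{eom}
\ee
A dS point is a root $R=12H^2>0$ of $K$. We call it {\it admissible} if $f'>0$
there, so that gravity is attractive. Its scalaron mass and its Wald entropy
\cite{Wald} are
\be
m_s^2=\frac{K'}{3f''}=\frac{f'}{3f''}-4H^2\,,\qquad
S=\frac{12\pi f'}{GR}=\frac{24\pi f}{GR^2}\,.
\label{mS}
\ee
The point is linearly stable for $m_s^2>0$ and unstable for $m_s^2<0$
\cite{Far}. Since $(f/R^2)'=-K/R^3$, of two neighbouring dS points the upper one
has the larger entropy exactly when $K<0$ between them.

Now, $4H^2$ is the first nonzero eigenvalue of the Laplacian on the four-sphere.
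By (\ref{mS}), the usual viability conditions $f'>0$ and $f''>0$ (the second one
removes the Dolgov--Kawasaki instability \cite{DK}) give $m_s^2>-4H^2$ even at
an unstable point. Our aim is to show that this linear fact has an exact global
counterpart: under these conditions the constant curvature ansatz misses no
static solution bounded by horizons and no compact instanton. The tool is an
integration by parts against the contracted Bianchi identity. This device goes
back to Obata \cite{Obata} and is familiar for the functional $\int R^2$
\cite{Catino}. We have not found it applied to general $f$ or to horizons.

The plan is the following. The general result is proved in Sect.~II. In
Sects.~III and IV it is applied to the three families of Ref.~\cite{CEOTZ},
whose dS points are counted exactly. Section V deals with black holes, actions
and the possible transitions between dS points. Section VI extends the method to
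a scalar field with a general potential, and Sect.~VII contains the conclusions.

\section{Integral identity approach and de Sitter solutions in modified gravity}

By an {\it equilibrium solution} we shall mean a smooth solution of (\ref{eom})
of one of the following two kinds.

(E) A compact connected Riemannian four-manifold without boundary.

(L) A Lorentzian region $\mathbb R\times\Sigma$ with time independent metric
\be
ds^2=-N^2dt^2+\gamma_{ij}(dx^i-\omega\eta^idt)(dx^j-\omega\eta^jdt)\,.
\label{metric}
\ee
Here $\Sigma$ is compact and connected. The lapse $N$ is positive in the
interior and vanishes on the nonempty boundary, whose components are the
horizons. The functions $N$, $\gamma_{ij}$, $\omega$, $R$ are smooth up to the
boundary, and the Ricci tensor has bounded components in orthonormal frames
$(n,e_i)$ with $n$ normal to $\Sigma$. These conditions hold when $\Sigma$ ends
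on the bifurcation surfaces of regular horizons.

The number and the topology of the horizons are arbitrary. The static case is
$\omega=0$, and then no spatial symmetry is required. In the rotating case
$\eta$ is an axial Killing field of $\gamma$ which preserves $N$ and $\omega$.
The extrinsic curvature of $\Sigma$ is then
$\Theta_{ij}=\pm N^{-1}\eta_{(i}D_{j)}\omega$, where $D$ is the connection of
$\gamma$, and its eigenvalues are $0,\pm\sigma$ with
\be
\sigma=\frac{|\eta|\,|D\omega|}{2N}\,.
\ee
We put $\sigma=0$ in the static and Euclidean cases.

Let $\langle h\rangle$ stand for $\int\sqrt g\,h$ in case (E) and for
$\int_\Sigma\sqrt\gamma\,Nh$ in case (L). We shall repeatedly use the formula
\be
\langle\nabla_\mu X^\mu\rangle=0\,.
\label{div}
\ee
In case (E) this is the divergence theorem. In case (L) it holds for every $X$
which is invariant under $\partial_t$ (and under $\eta$, if there is rotation)
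and has bounded frame components and divergence. Indeed, write
$X=h(\partial_t+\omega\eta)+Y$ with $Y$ tangent to $\Sigma$. The first term is
divergence free by invariance. The divergence of the second is
$N^{-1}D_i(NY^i)$, and the flux of $NY$ through the boundary is zero.

Consider the vector field $X^\mu=E^{\mu\nu}\nabla_\nu\chi$. The Bianchi identity
gives $\nabla^\mu E_{\mu\nu}=\frac14\nabla_\nu R$. Together with the first of
Eqs.~(\ref{eom}), this yields
\be
\nabla_\mu X^\mu=f'\,E_{\mu\nu}E^{\mu\nu}
 +\frac14\,f''\,\nabla_\mu R\nabla^\mu R\,.
\label{id}
\ee
The function $K$, which governs the shape of the potential, does not appear.

Assume from now on that $f'(R)>0$ on the solution. In case (E) both squares in
(\ref{id}) are nonnegative. In case (L) the gradient of $R$ is tangent to
$\Sigma$, so its square is again nonnegative, and the only negative contribution
to $E_{\mu\nu}E^{\mu\nu}$ is $-2\sum_iE_{ni}^2$. Since $n(\chi)=0$,
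Eq.~(\ref{eom}) gives
\[
\chi E_{ni}=-(\nabla_{e_i}n)(\chi)=\mp\Theta_{ij}D^j\chi\,.
\]
Therefore, in all cases,
\be
\nabla_\mu X^\mu\ge\frac{f''}{4}
 \left(1-\frac{8f''\sigma^2}{f'}\right)|\nabla R|^2\,.
\label{ineq}
\ee
For rotating solutions we require
\be
8f''\sigma^2<f'
\label{slow}
\ee
at all points where $f''>0$. Without rotation this is automatic.

In many viable models $f''$ changes sign, so we localize the identity to the
open set $\Omega=\{f''(R)>0\}$. Let $\theta(s)$ be smooth, equal to $0$ for
$s\le0$ and to $1$ for $s\ge1$, and put $\theta_\epsilon=\theta(f''(R)/\epsilon)$.
Then
\be
\nabla_\mu(\theta_\epsilon X^\mu)=\theta_\epsilon\nabla_\mu X^\mu
 +\frac{f''}{\epsilon}\,\theta'\!\left(\frac{f''}{\epsilon}\right)
 f'''\,E^{\mu\nu}\nabla_\mu R\nabla_\nu R\,.
\ee
The function $s\theta'(s)$ is bounded and vanishes outside $(0,1)$. Hence the
last term is uniformly bounded and tends to zero at every point as
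$\epsilon\to0$. By (\ref{div}) and dominated convergence, the integral of
$\nabla_\mu X^\mu$ over $\Omega$ vanishes. From (\ref{ineq}) and (\ref{slow}) we
conclude that $\nabla R=0$ on $\Omega$.

Suppose that $\Omega$ contains a point $p$. The set $\{R=R(p)\}$ is closed. It
is also open, because it lies in $\Omega$, where $R$ is locally constant. By
connectedness $R$ is constant, and (\ref{eom}) then gives $E_{\mu\nu}=0$ and
$K(R)=0$.

It remains to describe a solution with nonconstant $R$, for which $\Omega$ must
be empty. The second of Eqs.~(\ref{eom}) and (\ref{div}) imply
$\langle K(R)\rangle=0$. If $K$ vanished on the whole range of $R$, we would
have $\langle|\nabla\chi|^2\rangle=-\langle\chi\Box\chi\rangle=0$. Then $f''=0$
on that range, whence $K'=f'>0$, a contradiction. So $K$ takes both signs. We
have proved our main statement.

\medskip\noindent
{\bf Result 1.} {\it Consider an equilibrium solution with $f'(R)>0$, subject to
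(\ref{slow}) if it rotates. Either it is an Einstein space whose curvature is a
root of $K$, or else $f''\le0$ on the entire range of $R$ and $K$ changes sign
in this range. In particular, it is Einstein if $f''(R)>0$ at a single point.}
\medskip

If $R\ge0$, which is the domain on which dark energy models are used, the second
alternative requires an admissible dS point with $f''\le0$. Thus, {\it if
$f''>0$ at every admissible dS point, all the solutions of Result 1 with $R\ge0$
are Einstein spaces}.

This criterion is met by every {\it one-step model}, that is, by every $f$ with
$f(0)=0$ such that, for some $R_c\ge0$, one has $f''\le0$ for $0<R\le R_c$ and
$f''>0$ for $R>R_c$. To see this, set
\be
W(R)=Rf'-f\,,\qquad W(0)=0\,,\qquad W'=Rf''\,.
\label{W}
\ee
Then $W\le0$ on $[0,R_c]$, whereas $W=Rf'/2>0$ at an admissible dS point. Every
such point therefore lies above $R_c$.

Let us show that the sign of $f''$ matters. Let $g_0$ be the unit four-sphere,
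or the static patch of the unit dS space, and let $z$ be a spatial Cartesian
coordinate of the standard embedding ($z=r\cos\vartheta$ in static coordinates).
It obeys $\nabla_\mu\nabla_\nu z=-z\,g_{0\,\mu\nu}$ and $|\nabla z|^2=1-z^2$.
For $0<s<1/3$ take
\be
g=B^{-2}g_0\,,\qquad B=1+w^2\,,\qquad w=\sqrt s\,z\,.
\ee
The conformal transformation formulas give, for $\chi=\chi(w)$,
\[
E=\frac{4}{B}\,(dw\,dw)^\circ\,,\qquad
(\nabla\nabla\chi)^\circ=\Big(\chi_{ww}+\frac{4w}{B}\chi_w\Big)(dw\,dw)^\circ\,,
\]
and $R=12B^2+6B\Box_0B-12|\nabla B|_0^2=12(1+s)(1-3w^2)>0$. The first of
Eqs.~(\ref{eom}) becomes $(1+w^2)\chi_{ww}+4w\chi_w=4\chi$, and it is solved by
\be
\chi=1+\frac32\,w\arctan w+\frac{w^2}{2(1+w^2)}\,,\qquad
\chi_{ww}=\frac{4}{(1+w^2)^3}\,.
\ee
This is a positive analytic function of $w^2$ with positive derivative. Hence
$f'(R)=\chi$ defines a theory with $f'>0$ and $f''<0$ on the range of $R$. The
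field equation tensor is identically divergence free and is here a pure trace,
so $3\Box\chi-K$ is constant. The additive constant in $f$ can be chosen to make
it vanish. We obtain a static solution, and a compact instanton, of nonconstant
curvature. The second alternative of Result 1 does occur.

\section{de Sitter solutions in the Hu--Sawicki model}

The model of Ref.~\cite{HS} is
$f=R-\mu^2c_1(R/\mu^2)^k/[1+c_2(R/\mu^2)^k]$, with $c_1,c_2>0$. We take any
integer $k\ge2$ and introduce
\be
R_*=\mu^2c_2^{-1/k}\,,\qquad y=(R/R_*)^k\,,\qquad
\alpha=\frac{c_1^k}{c_2^{k-1}}\,,
\ee
so that $f/R_*=y^{1/k}-\alpha^{1/k}y/(1+y)$. Here $f''$ has the sign of
$y-(k-1)/(k+1)$. This is a one-step model, and Sect.~II applies for all values
of the parameters. (The same is true of Starobinsky's model \cite{Star}.)

To find the equilibrium solutions we thus need only the roots of
\be
K=R_*\left[y^{1/k}-\alpha^{1/k}\,\frac{y(2y+2-k)}{(1+y)^2}\right].
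\ee
There is no positive root with $y\le(k-2)/2$. For larger $y$ we can write
\be
K=R\left[1-\frac{\alpha^{1/k}}{A_k(y)}\right],\qquad
A_k(y)=\frac{(1+y)^2\,y^{1/k}}{y\,(2y+2-k)}\,.
\label{Ak}
\ee
The function $A_k$ diverges at both ends of this interval, and
\be
\frac{A_k'}{A_k}=\frac{Q(y)}{ky(1+y)(2y+2-k)}\,,\qquad
Q(y)=2y^2-(k-1)(k+4)y+(k-1)(k-2)\,.
\ee
One has $Q((k-2)/2)=-k^2(k-2)/2\le0$ and $Q(k-1)=-k^2(k-1)<0$. Therefore $A_k$
decreases up to the larger root of $Q$, which exceeds $k-1$, and increases
afterwards. This root and the minimum of $A_k^k$ are
\be
y_k=\frac{(k-1)(k+4)+k\sqrt{(k-1)(k+7)}}{4}\,,\qquad
\alpha_k^*=\frac{(1+y_k)^{2k}}{y_k^{\,k-1}(2y_k+2-k)^k}\,.
\label{thr}
\ee
For instance, $\alpha_3^*=(135\sqrt5-297)/2\simeq2.43$, $\alpha_4^*\simeq2.01$
and $\alpha_5^*\simeq1.49$. These agree with the values obtained in
Ref.~\cite{CEOTZ} from Sturm's theorem, separately for each $3\le k\le10$.

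At a root, substituting $\alpha^{1/k}=A_k(y)$, we find
\be
f'=\frac{2(y+1-k)}{2y+2-k}\,.
\ee
So a root is admissible exactly when $y>k-1$. The upper root always is. The
lower one is admissible when $\alpha<A_k(k-1)^k=k^k/(k-1)^{k-1}$. At admissible
roots $f''>0$, and by (\ref{Ak}) $K'$ has the sign of $A_k'$. Using (\ref{mS})
we arrive at the following.

\medskip\noindent
{\bf Result 2.} {\it The Hu--Sawicki model has no dS point for
$\alpha<\alpha_k^*$, a double one for $\alpha=\alpha_k^*$, and exactly two,
$R_1<R_2$, for $\alpha>\alpha_k^*$. In the last case $R_2$ is admissible and
stable, and $S_2>S_1$. The point $R_1$ is admissible if and only if
$\alpha<k^k/(k-1)^{k-1}$, and it is then unstable.}
\medskip

The numerical example of Ref.~\cite{CEOTZ} has $k=4$ and $\alpha\simeq6.57$,
inside the window $2.01<\alpha<256/27$. On the other hand, the case of two
unstable points, suggested there as a route to unification, never arises. Note
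that within the window the potential has a maximum at $R_1$, so that the
theorems for convex potentials could not have been used.

\section{Two further examples of viable models}

We next consider the model proposed in Ref.~\cite{NO} to unify inflation and
dark energy. As in Ref.~\cite{CEOTZ}, its parameters are related in such a way
that the reference curvature $R_0$ is a dS point. It then takes the form
\be
\frac{f}{R_0}=1+x-\beta\,\frac{x^m+1}{x^m+2\beta}\,,\qquad
x=\frac R{R_0}-1\,,\qquad b\equiv2\beta-1>0\,,
\ee
with $m\ge3$ odd. One computes $K=R_0\,xP(x)/(x^m+2\beta)^2$, where
\be
P=(x^m+2\beta)^2-b\,x^{2m-1}+b\beta\left[(m-2)x^{m-1}+mx^{m-2}\right].
\ee

For $0<R<R_0$ put $x=-\tau$ and $s=\tau^m$. The function
$\tau^{m-2}[m-(m-2)\tau]$ increases on $(0,1)$ up to the value $2$, and so
\be
P\ge(2\beta-s)^2+bs^2-2b\beta=2\beta(1-s)^2>0\,.
\ee
Hence there is no dS point below $R_0$.

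For $x>0$, the coefficients of $P$ change sign twice, so $P$ has at most two
roots, counted with multiplicity. It is positive at $x=0$ and at infinity. With
$y=x^m/(2\beta)$ we have
\be
\frac{2K}{bR_0}=\frac{2x}{b}+\frac{my}{x(1+y)^2}-\frac{y(2y+2-m)}{(1+y)^2}\,.
\label{KNO}
\ee
At fixed $y$ the first two terms are positive, decrease strictly with $\beta$,
and vanish as $\beta\to\infty$. The last term is negative only for
$y>(m-2)/2$, where $x>1/2$, and it always exceeds $-2$. Thus $K>0$ for all $x>0$
when $b\le1/2$, while $K$ takes negative values when $\beta$ is large. It
follows that there is a single threshold $\beta_m$, with no root above $R_0$ for
$\beta<\beta_m$ and two simple roots $R_1<R_2$ for $\beta>\beta_m$. In
Ref.~\cite{CEOTZ} this was verified for $m=3,5,7$, and $\beta_m$ was called
$\beta_{**}$.

For $R\ge0$, the set where $f''\le0$ is the interval $0\le y\le(m-1)/(m+1)$. It
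is contained in $0\le y\le(m-2)/2$, where $K\ge0$. The second alternative of
Result 1 is therefore excluded. We also see that $f''>0$ at $R_1$ and $R_2$. So
$R_1$ is unstable and $R_2$ is stable, with $f'(R_2)=K'+R_2f''>0$ and $S_2>S_1$.

Finally, we look at the sign of $f'$ between $R_0$ and this pair. For $x>0$,
\be
f'=1-\frac{b}{2(2\beta)^{1/m}}\,\frac{m\,y^{1-1/m}}{(1+y)^2}\,.
\label{fpNO}
\ee
At a root $\bar y$, Eq.~(\ref{KNO}) gives $b/[2(2\beta)^{1/m}]>A_m(\bar y)$,
with $A_m$ as in (\ref{Ak}). Inserting this in (\ref{fpNO}) at $y=\bar y$, we
get $f'<1-m/(2\bar y+2-m)$, so an admissible root has $\bar y>m-1$. Inserting it
at $y=1$, we get
\be
f'\big|_{y=1}<1-\frac m4\,(\alpha_m^*)^{1/m}<0\,.
\ee
The last inequality means that $\alpha_m^*>(4/m)^m$. For $m=3,5,7$ it follows
from (\ref{thr}), which gives $2.43>64/27$, $1.49>(4/5)^5$ and $0.68>(4/7)^7$.
For $m\ge9$ it follows from $A_m(y)>1/2$, valid for $y>(m-2)/2$. Consequently,
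an interval of antigravity always separates $R_0$ from the admissible dS points
above it.

Our last example is the hyperbolic tangent model \cite{tanh},
\be
f=R-a\left[\tanh\frac{c(R-R_c)}{2}+\tanh\frac{cR_c}{2}\right],\qquad
ac>0\,,\quad R_c>0\,.
\ee
It is a one-step model. Its admissible dS points lie in a half-line $R>R_a$,
where $R_a=R_c$ if $f'(R_c)>0$, and otherwise $R_a\ge R_c$ is the last zero of
$f'$. Above $R_c$, the derivative $K''=-Rf'''$ is first negative and then
positive, so $K'$ first decreases and then increases towards $1$. If
$f'(R_a)=0$, then $K'(R_a)\le0$, and $K$ decreases and afterwards increases on
the half-line. If instead $f'(R_c)>0$, then $K(R_c)=R_cf'-2W>0$ by (\ref{W}),
and the only further possibility is an initial interval on which $K$ is positive
and increasing. In both cases $K$ has at most two roots, and it is negative
between them.

\medskip\noindent
{\bf Result 3.} {\it In both models of this section, every solution of Result 1
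with $R\ge0$ is an Einstein space. In the first model, for all odd $m\ge3$, the
only dS point is $R_0$ if $\beta<\beta_m$. If $\beta>\beta_m$ there are exactly
two more, $R_0<R_1<R_2$, and $f'$ takes negative values between $R_0$ and each
admissible one. The second model has at most two admissible dS points
$R_1<R_2$. In either model, when the pair exists, $R_1$ is unstable, $R_2$ is
stable, and $S_2>S_1$.}

\section{Black holes, instantons and related thermodynamical quantities}

In this section we consider solutions with $f'>0$ in two settings: the three
families above, with $R\ge0$, and an arbitrary theory restricted to a range of
curvatures where $f''>0$.

A static region bounded by horizons is an Einstein space, and its lapse obeys
$D^2N=-RN/4$. By the maximum principle $R>0$, so $R$ is one of the admissible dS
points $R_j$. If the solution is spherically symmetric, Birkhoff's theorem shows
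that it is either the Nariai space or
\be
ds^2=-U\,dt^2+\frac{dr^2}{U}+r^2d\Omega^2\,,\qquad
U=1-\frac{2GM}{r}-\frac{R_j}{12}\,r^2\,.
\ee
Thus the dS and SdS universes of Ref.~\cite{CEOTZ}, together with their Nariai
limits, are {\it all} the static spherical universes of these models bounded by
horizons. If the model has no admissible dS point, it has no static region of
this kind at all, with or without symmetry.

A compact Euclidean solution is also Einstein, whatever its topology. In
particular, there is no CDL instanton and no oscillating bounce. The only
instantons on the four-sphere with $O(4)$ symmetry are the round spheres, which
at the unstable points are those of Hawking and Moss \cite{HM}. The action of a
solution with curvature $R_j>0$ is
\be
I_E=-\frac{f(R_j)}{16\pi G}\,{\rm Vol}
   =-S_j\,\frac{\rm Vol}{384\pi^2/R_j^2}\,.
\ee
Bishop's theorem \cite{Pet} states that a compact four-manifold with
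$R_{\mu\nu}\ge\frac14R_jg_{\mu\nu}$ has volume at most $384\pi^2/R_j^2$, with
equality only for the round sphere. Solutions with $R\le0$ have $f=Rf'/2\le0$,
hence $I_E\ge0$. We conclude that, provided an admissible dS point exists,
\be
I_E\ge-\max_jS_j
\ee
for every compact solution, with equality only for the round sphere of an
admissible point of maximal entropy. In the Hu--Sawicki model this is the sphere
of curvature $R_2$, for all $k$ and all $\alpha>\alpha_k^*$.

We now ask which dS point can be the initial state, and which the final one. In
a spatially flat FRW universe with matter,
\be
2\chi\dot H=H\dot\chi-\ddot\chi-8\pi G(\rho+p)\,.
\ee
We use the well known monotonicity of the Einstein frame Hubble rate, which
needs no assumption on $f''$:
\be
\tilde H=\frac1{\sqrt\chi}\left(H+\frac{\dot\chi}{2\chi}\right),\qquad
\frac{d\tilde H}{dt}=-\frac1{\sqrt\chi}
\left[\frac{3\dot\chi^2}{4\chi^2}+\frac{4\pi G(\rho+p)}{\chi}\right].
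\ee
At an expanding dS point $\tilde H=\sqrt{\pi/(GS)}$. If $\rho+p\ge0$, a solution
which comes close enough to one dS point, in the variables $(H,R,\dot R)$,
therefore cannot converge later to a point of smaller entropy. By Results 2 and
3, this forbids the passage from $R_2$ to $R_1$. The remaining downward
passages, from $R_1$ or $R_2$ to $R_0$, would have to cross $f'<0$.

\medskip\noindent
{\bf Result 4.} {\it In the three families of Sects.~III and IV, for all the
parameter values considered there and any matter with $\rho+p\ge0$, no flat FRW
solution with $f'>0$ leads from an expanding admissible dS point to one of lower
curvature.}

\section{Extension to a scalar field with general potential}

Eq.~(\ref{id}) belongs to a family of identities for the system
\be
R_{\mu\nu}=\nabla_\mu\phi\nabla_\nu\phi+V(\phi)g_{\mu\nu}\,,\qquad
\Box\phi=V'(\phi)\qquad(8\pi G=1)\,,
\label{ES}
\ee
which describes scalar-tensor theories in the Einstein frame. We consider
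solutions of kind (E), or static solutions of kind (L) with $\phi$ smooth up to
the boundary. The computation below is a weighted Bochner formula, in the spirit
of Gidas and Spruck \cite{GS}.

Put $Z=|\nabla\phi|^2$, ${\cal H}=(\nabla\nabla\phi)^\circ$,
$\Xi=(\nabla\phi\nabla\phi)^\circ$ and $\Pi={\cal H}_{\mu\nu}\Xi^{\mu\nu}$, and
note that $|\Xi|^2=\frac34Z^2$. Commuting derivatives and using (\ref{ES}), we
find
\be
\nabla^\nu\phi\,\nabla^\mu{\cal H}_{\mu\nu}=\Big(\frac34V''+V+Z\Big)Z\,,\qquad
\nabla^\nu\phi\,\nabla^\mu\Xi_{\mu\nu}=\frac98V'Z+\frac12\Pi\,.
\ee
Let $u(\phi)>0$ be a smooth function, $\ell=u'/u$, and $T={\cal H}-2\ell\,\Xi$.
Then
\[
u\,\nabla^\mu\Big(\frac{T_{\mu\nu}\nabla^\nu\phi}{u}\Big)
=|{\cal H}|^2-4\ell\Pi+\Big(1+\frac32\ell^2-\frac32\ell'\Big)Z^2
 +\Big(\frac34V''+V-\frac94\ell V'\Big)Z\,.
\]
Since $|T|^2=|{\cal H}|^2-4\ell\Pi+3\ell^2Z^2$, the right hand side equals
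\be
|T|^2+\Big(1-\frac{3u''}{2u}\Big)Z^2+\frac{3Z}{4u}\,P_u\,,\qquad
P_u\equiv u\Big(V''+\frac43V\Big)-3u'V'\,.
\label{idu}
\ee
In the static case $T_{ni}=0$, so $|T|^2\ge0$. Moreover, $T$ is bounded, because
the scalar equation gives $N^{-1}D_iND^i\phi=V'-D^2\phi$. Suppose that
$u''\le\frac23u$ and $P_u\ge0$. Dividing by $u$ and applying (\ref{div}), we get
$ZP_u=0$ everywhere. If $\phi$ were not constant, $P_u$ would then vanish on an
interval.

\medskip\noindent
{\bf Result 5.} {\it If, on an interval containing the range of $\phi$, there is
a function $u>0$ such that $u''\le\frac23u$ and $P_u\ge0$, with only isolated
zeros, then $\phi$ is constant.}
\medskip

The choice $u=1$ gives the condition of Ref.~\cite{BD}, now without $O(4)$
symmetry and for static black holes as well. For $f(R)$ gravity one has
$\chi=e^{\sqrt{2/3}\,\phi}$ and $V=W/(2\chi^2)$. The limiting choice $u=1/\chi$
then gives $P_u=u/(3f'')$, in agreement with Sect.~II.

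The freedom in $u$ also settles a question left open in Ref.~\cite{BD}. There it
is argued that a CDL instanton exists when $-V''>4V/3=4H^2$ at the top of the
barrier. For quartic potentials, a ``grey zone'' remained between this condition
and the one for nonexistence, in which no instanton was found numerically.

Up to a shift and a reflection of $\phi$, any quartic double well has the form
\be
V=V_0-\nu L^2x^2v(x)\,,\qquad v=\frac12-\frac q3x-\frac{1+q}{4}x^2\,,\qquad
x=\frac\phi L\,,
\ee
with $\nu,L>0$ and $q\ge0$. The top of the barrier is at $x=0$, where
$V''=-\nu$. The minima are at $x=-1$, which is the global one, and at
$x=1/(1+q)$. Assume that $V\ge0$ and $\nu\le4V_0/3$.

The field stays between the two minima. Indeed, let $\phi_+$ be the right one
and $\psi=\max(\phi-\phi_+,0)$. The scalar equation gives
$\langle|\nabla\psi|^2+V'\psi\rangle=0$, which forces $\psi=0$. The same
argument applies on the left.

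On this interval $v>0$, and $u=1-2qx/3$ is positive, with $u''=0$. A direct
computation gives
\be
uV''-3u'V'=-\nu u+\frac\nu3(3+q)(3+2q)\,x^2\,.
\ee
Next, $V\ge0$ at $x=-1$ means that $V_0\ge\nu L^2v(-1)$, with
$v(-1)=(3+q)/12$. Since $x^2v\le v(-1)$, it follows that
\[
\frac43V\ge\frac43V_0\Big(1-\frac{x^2v}{v(-1)}\Big)
 \ge\nu\Big(1-\frac{12x^2v}{3+q}\Big)\,.
\]
Finally, $u\le(3+2q)/3$ and $v\le\frac12+\frac{q^2}{9(1+q)}\le\frac12+\frac q9$.
Collecting these estimates,
\be
P_u\ge\nu x^2\,\frac{3+2q}{3(3+q)}\left[(3+q)^2-6-\frac{4q}{3}\right]>0
\qquad(x\ne0)\,.
\ee
By Result 5, {\it a nonnegative quartic double well with $|V''|\le4H^2$ at the
top of its barrier has no compact instanton, and no static solution bounded by
horizons, with nonconstant $\phi$}. In particular, the grey zone is empty.

\section{Discussion}

We have shown that the roots of the single function $K(R)$ account for all
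static universes bounded by horizons, and all compact instantons, of an $f(R)$
gravity with $f'>0$ and $f''>0$. The barriers between its dS points support no
static hair and no bubble. For the three families studied in Ref.~\cite{CEOTZ}
the condition on $f''$ can be dropped when $R\ge0$, and the number and stability
of the dS points are now known analytically. In each of them the upper member of
a pair is stable and has the larger entropy, and it cannot serve as the
inflationary origin of a dark energy era at a lower dS point. This obstruction
concerns those families as they stand. It does not apply to models supplemented
by higher powers of $R$, whose uppermost dS point may be unstable.

Some questions remain. Result 1 is a vacuum statement, and matter fields add
terms of no definite sign to (\ref{id}). It covers rotation only under the bound
(\ref{slow}). It also reduces the nonspherical static problem, and the Euclidean
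one, to the classification of Einstein spaces, which we have not addressed.

\end{document}
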